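\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Ki}{{\rm K}}
\newcommand{\KKi}{{\rm KK}}
\newcommand{\Fi}{{\mathfrak F}}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\bbbc}{{\mathbb C}}
\newcommand{\bbbr}{{\mathbb R}}
\newcommand{\bbbz}{{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title[The index formula for actions of compact Lie groups]
{A direct proof of the index formula for actions of compact Lie groups on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

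\begin{document}

\begin{abstract}
We give a direct proof of Wahl's index formula for an action of a compact Lie group on a $C^*$-algebra with an invariant trace. The index is read off from a geometric series for a resolvent. No other index formula is used, and the only asymptotic input is Weyl's law for the scalar Laplacian. We add a short proof that saturated actions of compact groups are principal.
\end{abstract}

\maketitle

\section{Introduction}

An action $\alpha$ of a compact connected Lie group $G$ on a $C^*$-algebra $\A$ allows one to differentiate elements of $\A$ along the orbits, and so to form Dirac operators. In \cite{w} Wahl showed that such an operator defines a class in $\KKi_*(\A,\A\times_{\alpha}G)$. Her index theorem \cite[Prop.~5.1]{w} expresses the pairing of this class with $\Ki_*(\A)$ and an invariant trace through commutators with the Dirac operator. The same numbers are the indices of the semifinite spectral triples constructed in \cite[\S 7]{w}. For actions of $\bbbr^n$ this kind of index theory goes back to Connes \cite{co}.

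The proofs known to us derive the formula from a larger index theorem. In \cite{w} it is deduced from \cite{wa}, where Karoubi's Chern character and the K\"unneth formula serve to reduce it to the Atiyah--Singer theorem. One can shorten this route by using Schick's formula for the trace of a Mishchenko--Fomenko index \cite{sc}, which again rests on the K\"unneth formula and the Atiyah--Singer theorem. For gauge actions on higher rank graph algebras the semifinite local index formula was applied in \cite{prs}. The purpose of this paper is to prove the formula in the generality of \cite{w}, with explicit constants, without any of these results. We need neither a symbol calculus nor a heat kernel expansion nor a rescaling of the Clifford variables.

The argument, and its debts to earlier work, are as follows.

Since only the class of the Dirac operator $D$ matters, we may take Kostant's cubic operator \cite{k}, whose square is the scalar Laplacian plus a constant (\S\ref{cubic}). After twisting by a projection $p$, the only term of the square that involves Clifford variables is then the bounded operator $[D,p]^2$. We expand the resolvent in a geometric series. The terms of low order have supertrace zero, those of high order tend to zero, and Weyl's law evaluates the finitely many that remain (\S\ref{twisted}). The odd-dimensional case follows by the usual suspension, as in \cite[\S 2.1]{wa}, and the formula for actions by naturality (\S\ref{actions}).

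On flat space, expanding a regularized trace and counting gamma matrices is a familiar device; see Fujikawa \cite{fu} and, for resolvents, Callias \cite{ca}. Our point is that Kostant's identity makes this computation available on every compact Lie group, and that H\"older's inequality suffices to justify it with coefficients in a $C^*$-algebra. The closest work is that of Hong \cite{h}, who used the cubic operator to simplify the local index theorem for homogeneous bundles on $G/K$. His proof follows Berline and Vergne and uses heat kernel asymptotics and the Duflo isomorphism. For actions on $C^*$-algebras the cubic operator was employed by \'Ca\'ci\'c and Mesland \cite{cm}.

A second, independent result of \cite{w} is that saturated actions of compact Lie groups are principal. De Commer and Yamashita \cite{dy} extended it to compact quantum groups by studying the adjointability of Galois maps. For compact groups we prove it in a few lines (\S\ref{satact}). The idea of smoothing from both sides is Wahl's. We replace her heat operators by one matrix coefficient of the regular representation.

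\section{Traces and $\KKi$-theory}
\label{traces}

In this section we fix notation and recall the McKean--Singer formula. From $\KKi$-theory we use only formal properties of the Kasparov product, for which we refer to \cite{bl}\cite{hr}.

Let $\B$ be a unital $C^*$-algebra with a bounded trace $\tau$. We extend $\tau$ to matrices in the usual way and write $\tau_*:\Ki_0(\B)\to\bbbc$ for the induced map. The Jordan decomposition of a hermitian functional is unique, so the Jordan parts of a hermitian trace are invariant under inner automorphisms. Thus $\tau$ is a linear combination of positive traces. In the rest of this section $\tau$ is positive.

Let $H_0$ be a separable Hilbert space and $H$ the Hilbert $\B$-module $H_0\ten\B$. If $\pi_\tau$ is the GNS representation, then $B(H)$ maps to the von Neumann algebra $B(H_0)\,\overline{\ten}\,\pi_\tau(\B)''$. Let $\Tr_\tau$ be the pull-back of the semifinite trace $\Tr\ten\tau$, and put $\|x\|_r=\Tr_\tau(|x|^r)^{1/r}$. H\"older's inequality \cite[Th.~4.2]{fk} gives
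\begin{equation}
\label{hoelder}
\|a_0Ra_1R\cdots Ra_k\|_1\le\|R\|_k^k\,\|a_0\|\cdots\|a_k\|,\qquad R,a_j\in B(H).
\end{equation}
The compact operators $x$ with $\|x\|_1<\infty$ form an ideal $J$ of $B(H)$. It is dense in $K(H)$ and, being an ideal, closed under holomorphic functional calculus. Hence $\Ki_0(J)=\Ki_0(K(H))=\Ki_0(\B)$, and
$$\tau_*([\Pi_1]-[\Pi_0])=\Tr_\tau(\Pi_1-\Pi_0)$$
for projections $\Pi_0,\Pi_1\in B(H)$ whose difference lies in $J$.

\begin{lem}[McKean--Singer]
\label{ms}
Let $H_0$ be graded by $\Gamma$. Let $Q$ be an odd selfadjoint regular operator on $H$ with compact resolvents, and $p$ an even projection commuting with $Q$. Let $t>0$, $r\ge1$, and assume that $S=(1+tQ^2)^{-1}$ satisfies $\|S\|_r<\infty$. Then
$$\tau_*(\ind Q^+|_{pH^+})=\Tr_\tau(\Gamma pS^{2r}).$$
\end{lem}

\begin{proof}
The operator $F=\sgn(Q)(1-S^{2r})^{1/2}$ is a continuous function of $Q$ and differs from $Q(1+Q^2)^{-1/2}$ by a compact operator. Furthermore $U=F+\Gamma S^r$ is a selfadjoint unitary. By the definition of the index map, the index is $[\Pi_1]-[\Pi_0]$ with $\Pi_1=pU\frac{1+\Gamma}{2}U$ and $\Pi_0=p\frac{1-\Gamma}{2}$. Now $\Pi_1-\Pi_0=\Gamma pS^{2r}+pFS^r$. Both summands lie in $J$, and the second is odd, hence of trace zero.
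\end{proof}

\section{The cubic Dirac operator}
\label{cubic}

Let $G$ be a compact connected Lie group of dimension $n\ge1$ with a right invariant metric of volume one. Let $X_1,\dots,X_n$ be an orthonormal basis of right invariant vector fields. We orient $G$ by this basis.

Let $E$ be a finite dimensional Clifford module, with skewadjoint generators $c_1,\dots,c_n$ satisfying $c_ic_j+c_jc_i=-2\delta_{ij}$. For even $n$ it carries a grading $\Gamma$ for which the $c_j$ are odd. For odd $n$ we put $\Gamma=1$. In both cases we write
$$\str(x)=\tr(\Gamma x),\qquad\lambda=\str(c_1\cdots c_n).$$
If $r\equiv n \bmod 2$ and some index $j$ does not occur among $i_1,\dots,i_r$, then conjugation by $c_j$ changes the sign of $\Gamma c_{i_1}\cdots c_{i_r}$. Therefore in this case
\begin{equation}
\label{vanish}
\str(c_{i_1}\cdots c_{i_r})=0.
\end{equation}

An invariant Dirac operator has the form $D=\sum_jc_jX_j+\omega$, where $\omega\in\End E$ is selfadjoint, and odd if $n$ is even. For $f\in C^\infty(G,\B)$ we have $[D,f]=\sum_jc_jX_j(f)$, so that (\ref{vanish}) implies
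\begin{equation}
\label{forms}
(\str\ten\tau)\bigl(f_0[D,f_1]\cdots[D,f_n]\bigr)\,dg=\lambda\,\tau(f_0\,df_1\cdots df_n).
\end{equation}

The operator $D$ defines a class $[D]\in\KKi_n(C(G),\bbbc)$. By homotopy invariance this class is unchanged if we alter $\omega$ or replace $(X_j)$ by another basis with the same orientation. In calculations with $[D]$ we may therefore assume that the metric is bi-invariant and that $\omega$ is as in the following lemma. Let $\Delta=-\sum_jX_j^2$ be the scalar Laplacian.

\begin{lem}[Kostant \cite{k}]
\label{kostant}
Let the metric be bi-invariant and $[X_i,X_j]=\sum_lf_{ijl}X_l$. If $\omega=\frac1{12}\sum f_{ijl}c_ic_jc_l$, then $D^2=\Delta+\kappa$ with a constant $\kappa$.
\end{lem}

\begin{proof}
The $f_{ijl}$ are totally antisymmetric. With $\gamma_l=\frac12\sum_{i,j}f_{ijl}c_ic_j$ the Clifford relations give
$$\Bigl(\sum_lc_lX_l\Bigr)^2=\Delta+\sum_l\gamma_lX_l,\qquad c_l\omega+\omega c_l=-\gamma_l,\qquad[\gamma_l,c_i]=2\sum_jf_{lij}c_j.$$
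By the first two equations $D^2=\Delta+\omega^2$. By the third, $[\gamma_l,\,\cdot\,]$ is the action of $2\ad X_l$ on the Clifford algebra. This action annihilates $\omega$, which corresponds to the invariant form $\langle[X,Y],Z\rangle$. Hence $[\omega^2,c_l]=-[\omega,\gamma_l]=0$. An even central element of the Clifford algebra is a scalar.
\end{proof}

\section{The index of twisted Dirac operators}
\label{twisted}

In this section we compute the pairing
$$\ten[D]:\Ki_n(C(G,\B))\to\Ki_0(\B)$$
followed by $\tau_*$, for any unital $C^*$-algebra $\B$ and any bounded trace $\tau$. No action on $\B$ is involved yet.

We begin with $n=2m$. By Weyl's law \cite[Cor.~2.43]{bgv} the number of eigenvalues of $\Delta$ below $\mu$ is asymptotic to $\mu^m/((4\pi)^mm!)$. Integrating $(1+t\mu)^{-j}$ against the counting function we get, for integers $j>m$,
\begin{equation}
\label{weyl}
\lim_{t\to0}\,t^m\Tr(1+t\Delta)^{-j}=\frac{(j-m-1)!}{(4\pi)^m\,(j-1)!}.
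\end{equation}

\begin{prop}
\label{even}
Let $n=2m$. For every projection $p\in C^\infty(G,M_N(\B))$
$$\tau_*([p]\ten[D])=\frac{(-1)^m\lambda}{(4\pi)^m\,m!}\int_G\tau\bigl(p\,(dp)^n\bigr).$$
\end{prop}

\begin{proof}
Both sides are linear in $\tau$, and we may replace $\B$ by $M_N(\B)$. So we assume that $\tau$ is positive and $N=1$. We take $D$ as in Lemma \ref{kostant}, which affects neither side.

On $H=L^2(G,E)\ten\B$ consider the bounded perturbation
$$Q=pDp+(1-p)D(1-p)=D-[p,[p,D]]$$
of $D$. It commutes with $p$, and $[p]\ten[D]$ is the index of $Q^+|_{pH^+}$. Writing $D$ as a $2\times2$-matrix with respect to $p$ and $1-p$, one sees that $Q^2=D^2-[p,[p,D^2]]+[D,p]^2$. Thus
$$Q^2=\Delta+Y+W,\qquad Y=\kappa-[p,[p,\Delta]],\qquad W=[D,p]^2.$$
Here $Y$ is a first order differential operator with no Clifford variables, while $W$ is a multiplication operator that is quadratic in the $c_j$.

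For small $t>0$ put
$$R=(1+t\Delta)^{-1},\qquad y=-tYR,\qquad w=-tWR.$$
We have $\|R\|\le1$, and $\|X_jR\|\le t^{-1/2}$ since $-X_j^2\le\Delta$. As $Y$ and $[\Delta,W]$ are of order at most one, there is a constant $C$ with
\begin{equation}
\label{small}
\|y\|\le C\sqrt t,\qquad\|w\|\le C^2t,\qquad\|[R,W]\|=\|tR[\Delta,W]R\|\le C\sqrt t.
\end{equation}
On the domain of $\Delta$ we have $1+tQ^2=(1-y-w)(1+t\Delta)$, so that $(1+tQ^2)^{-1}=R(1-y-w)^{-1}$. Let $k=2m+2$. Since $\|R\|_{m+1}<\infty$, Lemma \ref{ms} yields
\begin{equation}
\label{series}
\tau_*([p]\ten[D])=\Tr_\tau\Bigl(\Gamma p\,\Bigl(R\sum_{j\ge0}(y+w)^j\Bigr)^k\Bigr).
\end{equation}

We multiply out the right hand side. To a monomial with $a$ factors $y$ and $b$ factors $w$ we assign the weight $d=a+2b$. By (\ref{weyl}), $\|R\|_k^k=O(t^{-m})$. So by (\ref{hoelder}) and (\ref{small}) its trace norm is at most $C't^{-m}(C\sqrt t)^d$, with $C'$ independent of the monomial and of $t$. The number of monomials of weight $d$ grows at most exponentially with $d$. Hence the series converges absolutely for small $t$, and the monomials of weight greater than $2m$ contribute $O(\sqrt t)$ altogether. A monomial with $b<m$ involves $2b<n$ Clifford generators and contributes nothing, by (\ref{vanish}).

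This leaves the $\binom{k+m-1}{m}$ monomials with $a=0$ and $b=m$. Each is $(-t)^m$ times a product of $m$ factors $W$ and $k+m$ factors $R$. We move all factors $W$ to the left. The error caused by one interchange contains $[R,W]$ and at least $k$ further factors $R$, so its trace norm is $O(t^m\cdot\sqrt t\cdot t^{-m})$. Therefore
$$\tau_*([p]\ten[D])=(-t)^m\binom{k+m-1}{m}\Tr_\tau(\Gamma pW^mR^{k+m})+O(\sqrt t).$$
The eigenprojections of $\Delta$ commute with translations, so their integral kernels are constant on the diagonal. It follows that
$$\Tr_\tau(\Gamma pW^mR^{k+m})=\Tr(1+t\Delta)^{-k-m}\int_G(\str\ten\tau)(p[D,p]^n)\,dg.$$
By (\ref{weyl}), $t^m\binom{k+m-1}{m}\Tr(1+t\Delta)^{-k-m}$ tends to $1/((4\pi)^mm!)$ as $t\to0$. Together with (\ref{forms}) this proves the assertion.
\end{proof}

Now let $n=2m-1$ and $T=\bbbr/\bbbz$, with coordinate $s$. With the Pauli matrices $\sigma_j$ we form the operator
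$$D'=-i\partial_s\ten\sigma_2+D\ten\sigma_1$$
on $E\ten\bbbc^2$, graded by $\sigma_3$. It is an invariant Dirac operator on the group $T\times G$, with $\lambda'=-i\tr(\sigma_3\sigma_2\sigma_1)\lambda=-2\lambda$. Let $\beta:\Ki_1(C(G,\B))\to\Ki_0(C(T\times G,\B))$ be the suspension map. It sends $[u]$ to the bundle with clutching function $u$ minus the trivial bundle of the same rank. Up to sign, $[D']$ is the exterior product of $[-i\partial_s]$ with $[D]$, and pairing with $[-i\partial_s]$ is a left inverse of $\beta$. Hence
\begin{equation}
\label{susp}
[u]\ten[D]=\ve_n\,\beta[u]\ten[D'],
\end{equation}
where $\ve_n=\pm1$ depends only on $n$ and on the sign conventions for the odd pairing.

\begin{prop}
\label{odd}
Let $n=2m-1$. For every unitary $u\in C^\infty(G,M_N(\B))$
$$\tau_*([u]\ten[D])=\ve_n\,\frac{2\,(m-1)!\,\lambda}{(4\pi)^m\,n!}\int_G\tau\bigl((u^{-1}du)^n\bigr).$$
\end{prop}

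\begin{proof}
Choose a smooth function $\varphi:T\to[0,\pi/2]$ that equals $0$ near $s=0$ and $\pi/2$ near $s=1/2$. Put
$$v=\binom{\cos\varphi}{u\sin\varphi}\ \text{ for }0\le s\le\tfrac12,\qquad v=\binom{\cos\varphi}{\sin\varphi}\ \text{ for }\tfrac12<s<1.$$
Then $v^*v=1$, and $p_u=vv^*$ is a smooth projection on $T\times G$ whose range has clutching function $u$. Thus $\beta[u]=[p_u]-[p_1]$.

The projection $p_1$ depends only on $s$, and so does $p_u$ for $s>1/2$. These contribute nothing to the integral in Prop.~\ref{even}. For $s<1/2$ let $r=\sin^2\varphi$ and $\theta=u^{-1}du$. Then $v^*dv=r\theta$ and $d\theta=-\theta^2$, so
$$v^*(dp_u)^2v=d(r\theta)+(r\theta)^2=dr\,\theta-r(1-r)\theta^2.$$
Since $(dp_u)^2$ commutes with $p_u$ and $\theta^{2m}=0$, we obtain
\begin{align*}
\int_{T\times G}\tau\bigl(p_u(dp_u)^{2m}\bigr)&=m\int_0^1(r^2-r)^{m-1}\,dr\int_G\tau(\theta^n)\\
&=(-1)^{m-1}\frac{m!\,(m-1)!}{n!}\int_G\tau(\theta^n).
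\end{align*}
Now apply Prop.~\ref{even} to $D'$ and use (\ref{susp}).
\end{proof}

\section{The index formula for actions}
\label{actions}

We recall the setting of \cite[\S 5]{w}. Let $\alpha$ be an action of $G$ on a possibly nonunital $C^*$-algebra $\A$. Let $(e_i)_{i\ge1}$ be an approximate unit of invariant elements with $e_ie_{i+1}=e_i$, and let $\A_i$ be the closure of $e_i\A e_i$. Let $\tau$ be an invariant trace on $\bigcup_i\A_i$ that is continuous on each $\A_i$. It induces a homomorphism $\tau_*$ on $\Ki_0(\A)=\varinjlim\Ki_0(\A_i)$.

The crossed product is represented faithfully and nondegenerately by
\begin{equation}
\label{regular}
\iota:\A\times_\alpha G\to K(L^2(G,\A)),\qquad(\iota(f)\eta)(g)=\int_G\alpha_g^{-1}(f(gh^{-1}))\,\eta(h)\,dh,
\end{equation}
where $f\in C(G,\A)$. Define $\rho:\A\to C(G,\A)$ by $\rho(a)(g)=\alpha_g^{-1}(a)$. The operators $\rho(a)$ and $D$ act on $(\A\times_\alpha G)\ten E$ by composition from the left. This is the unbounded Kasparov module of \cite{w}, and we denote its class by $[D_E]\in\KKi_n(\A,\A\times_\alpha G)$. Identifying $\Ki_0(K(L^2(G,\A)))$ with $\Ki_0(\A)$, one defines
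$$\Tr_\tau=\tau_*\circ\iota_*:\Ki_0(\A\times_\alpha G)\to\bbbc.$$

An element $a$ is called smooth if $\rho(a)$ is a smooth function. Its commutator with the Dirac operator along the orbits is
$$[D_\alpha,a]=\sum_jc_j\ten\frac{d}{ds}\Big|_{s=0}\alpha_{\exp(-sX_j)}(a),$$
so that $\rho([D_\alpha,a])=[D,\rho(a)]$. We write $\tau_E=\str\ten\tau$; for even $n$ the trace on $\End E$ is thus the supertrace. The following is \cite[Prop.~5.1]{w}, with the constants made explicit.

\begin{prop}[Index formula]
\label{main}
Let $\tilde\A_i$ be the unitalization of $\A_i$.
\begin{enumerate}
\item Let $n=2m$ and let $p,q\in M_N(\tilde\A_i)$ be smooth projections with $[p]-[q]\in\Ki_0(\A)$. Then
$$\Tr_\tau\bigl(([p]-[q])\ten_\A[D_E]\bigr)=\frac{(-1)^m}{(4\pi)^m\,m!}\,\tau_E\bigl(p[D_\alpha,p]^n-q[D_\alpha,q]^n\bigr).$$
\item Let $n=2m-1$ and let $u\in M_N(\tilde\A_i)$ be a smooth unitary. Then
$$\Tr_\tau([u]\ten_\A[D_E])=C_n\,\tau_E\Bigl(u^{-1}[D_\alpha,u]\bigl([D_\alpha,u^{-1}][D_\alpha,u]\bigr)^{m-1}\Bigr),$$
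where $C_n=(-1)^{m-1}\ve_n\,\dfrac{2\,(m-1)!}{(4\pi)^m\,n!}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\iota$ is nondegenerate, $(f\ten v)\ten\eta\mapsto v\ten\iota(f)\eta$ defines a unitary
$$\bigl((\A\times_\alpha G)\ten E\bigr)\ten_\iota L^2(G,\A)\to L^2(G,E)\ten\A.$$
It intertwines the actions of $D$ and of $\rho(a)$ on both sides. Hence for $x\in\Ki_n(\A)$
$$\iota_*(x\ten_\A[D_E])=\rho_*(x)\ten[D]\in\Ki_0(\A).$$
The right hand side is natural for equivariant homomorphisms. We apply this to the inclusions of $\A_i$ into $\A$ and into $\B=\tilde\A_i$, and we extend $\tau|_{\A_i}$ to a bounded invariant trace on $\B$. The left hand sides of (1) and (2) are then given by Prop.~\ref{even} for $\rho(p),\rho(q)$ and by Prop.~\ref{odd} for $\rho(u)$.

It remains to rewrite the integrals. For this use (\ref{forms}) and the equality $\int_G\tau(\rho(b))\,dg=\tau(b)$, which holds by invariance. In (2) note also that $[D_\alpha,u^{-1}][D_\alpha,u]=-(u^{-1}[D_\alpha,u])^2$.
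\end{proof}

\section{Saturated actions}
\label{satact}

In this section $G$ is any compact group and $\A$ any $C^*$-algebra with an action $\alpha$ of $G$. Let $\Fi\subset C(G,\A)$ be the span of the functions $g\mapsto a\alpha_g(b)$ with $a,b\in\A$. The action is \emph{saturated} \cite{ph} if $\Fi$ is dense in $\A\times_\alpha G$. It is \emph{principal} \cite{e} if $\Fi$ is dense in $C(G,\A)$ for the supremum norm. The following statement is \cite[Prop.~9.8]{w} for Lie groups and is contained in \cite[Th.~1.1]{dy} in general.

\begin{prop}
The action $\alpha$ is saturated if and only if it is principal.
\end{prop}

\begin{proof}
The supremum norm dominates the norm of the crossed product, so principal actions are saturated.

For the converse let $\xi\in C(G)$ be nonnegative with integral one. For $f\in C(G,\A)$ define
$$(P_\xi f)(x)=\int_G\int_G\xi(g)\,\xi(h)\,\alpha_g^{-1}\bigl(f(gxh^{-1})\bigr)\,dg\,dh.$$
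By (\ref{regular}) this is the matrix coefficient of $\iota(f)\in K(L^2(G))\ten\A$ between the vectors $\xi$ and $\xi(\,\cdot\,x)$ of $L^2(G)$. Hence
$$\|P_\xi f\|_\infty\le\|\xi\|_{L^2}^2\,\|f\|_{\A\times_\alpha G}.$$
Furthermore $P_\xi$ preserves $\Fi$: it maps $a\alpha(b)$ to $a'\alpha(b')$, where $a'=\int_G\xi(g)\alpha_g^{-1}(a)\,dg$ and $b'$ is defined likewise. So if $\alpha$ is saturated, then $P_\xi f$ lies in the uniform closure of $\Fi$ for every $f\in C(G,\A)$. As the support of $\xi$ shrinks to the identity, $P_\xi f$ converges uniformly to $f$.
\end{proof}

\begin{thebibliography}{BGV}

\bibitem[BGV]{bgv} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem[Bl]{bl} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem[CM]{cm} B. \'Ca\'ci\'c, B. Mesland, \emph{Gauge theory on noncommutative Riemannian principal bundles}, Comm. Math. Phys. 388 (2021); arXiv:1912.04179.

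\bibitem[Ca]{ca} C. Callias, \emph{Axial anomalies and index theorems on open spaces}, Comm. Math. Phys. 62 (1978), 213--234.

\bibitem[Co]{co} A. Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A--B 290 (1980), A599--A604.

\bibitem[DY]{dy} K. De Commer, M. Yamashita, \emph{A construction of finite index $C^*$-algebra inclusions from free actions of compact quantum groups}, Publ. Res. Inst. Math. Sci. 49 (2013); arXiv:1201.4022.

\bibitem[E]{e} D. A. Ellwood, \emph{A new characterisation of principal actions}, J. Funct. Anal. 173 (2000), 49--60.

\bibitem[FK]{fk} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem[Fu]{fu} K. Fujikawa, \emph{Path-integral measure for gauge-invariant fermion theories}, Phys. Rev. Lett. 42 (1979), 1195--1198.

\bibitem[HR]{hr} N. Higson, J. Roe, \emph{Analytic $K$-homology}, Oxford Univ. Press, 2000.

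\bibitem[H]{h} S. Hong, \emph{A Lie-algebraic approach to the local index theorem on compact homogeneous spaces}, Adv. Math. 296 (2016); arXiv:1210.5855.

\bibitem[K]{k} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

\bibitem[PRS]{prs} D. Pask, A. Rennie, A. Sims, \emph{The noncommutative geometry of $k$-graph $C^*$-algebras}, J. K-Theory 1 (2008), 259--304.

\bibitem[Ph]{ph} N. C. Phillips, \emph{Equivariant $K$-theory and freeness of group actions on $C^*$-algebras}, Lecture Notes in Math. 1274, Springer, 1987.

\bibitem[S]{sc} T. Schick, \emph{$L^2$-index theorems, KK-theory, and connections}, New York J. Math. 11 (2005); arXiv:math/0306171.

\bibitem[W1]{w} C. Wahl, \emph{Index theory for actions of compact Lie groups on $C^*$-algebras}, J. Operator Theory 63 (2010); arXiv:0707.3207. Numbering follows the arXiv version.

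\bibitem[W2]{wa} C. Wahl, \emph{Homological index formulas for elliptic operators over $C^*$-algebras}, New York J. Math. 15 (2009), 319--351.

\end{thebibliography}

\end{document}
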